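# Counting the Steps of the Best Fit Halo Function: Optimal Bounds for Halo-Independent Global Likelihood Analyses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The halo function that maximizes a global likelihood of direct dark matter detection data is known to be piecewise constant, with a number of steps bounded by the total number of events and bins. We show that finite energy resolution forces a much smaller number. Suppose that one experiment has $N$ unbinned events and a Gaussian resolution with variance linear in the energy. Under explicit assumptions on the detector responses, every best fit then has $O(\sqrt N)$ steps, for every data set. The data of the other experiments contribute at most an additive logarithm. If the efficiency rises from threshold with a power $\beta$, the bound becomes $O(N^{1/(2\beta+2)})$, and we construct data sets that attain this order. The bound also holds for the constrained fits that define confidence bands and plausibility regions. It implies that the best fit is unique for every data set with enough distinct event energies. For randomly drawn energies the number of steps is $O(\ln N)$ with high probability.

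## 1 Introduction

The particle nature of dark matter (DM) remains unknown. Direct detection experiments search for the nuclear recoils that DM particles of the Galactic halo would produce in a detector. The predicted spectra depend on the local DM density and velocity distribution, both of which are uncertain. Halo-independent methods [1] collect this dependence in a non-increasing function $\tilde\eta(v_{\min})$, common to all experiments, and infer it from the data.

For an extended likelihood, the best fit $\tilde\eta$ is piecewise constant with at most one step per event [2, 3]. Gelmini, Huh and Witte [4] considered a global likelihood made of at least one extended likelihood and any number of Poisson or Gaussian ones. They argued, by excluding non-generic coincidences, that the best fit is unique and has at most $\mathcal N$ steps, where $\mathcal N$ is the total number of events and bins. They then built confidence bands and plausibility regions from best fits constrained to pass through a given point. Convexity theorems later established that a best fit with at most $\mathcal N$ steps exists for any likelihood of the time-averaged rates [5] (see also [6, 7]). A bound linear in the number of data entries is still the one in use [8].

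The same question arises in statistics for maximum likelihood estimates of mixing distributions, where the linear bound is due to Lindsay [9]. For Gaussian mixtures observed on the whole line, Polyanskiy and Wu [10] counted complex zeros to bound the number of atoms by a constant times the squared range of the data. This gives $O(\ln N)$ for random samples. Han, Shen and Wu [11] recently obtained $O(\ln N/\ln\ln N)$ for random samples when the means are confined to an interval. These results concern one experiment with no energy threshold. For a detector with a finite energy window, the deterministic bound of [10] for exponential families diverges as an event approaches an edge of the window.

In this paper we determine the worst-case order of the number of steps for such detectors. It is $\sqrt N$ for a sharp threshold. The reason is that a fit with many steps turns the event energies into the nodes of a very accurate quadrature rule with comparable weights. Bernstein [12] showed that an equal-weight rule of degree $n$ needs of order $n^2$ nodes (see [13, 14] for general weight functions). To our knowledge this connection has not been made before.

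In Sec. 2 we review the global likelihood and state our assumptions. Sec. 3 gives the upper bound and the uniqueness of the best fit. Sec. 4 shows that the exponent cannot be lowered, and Sec. 5 treats random data. We conclude in Sec. 6. The detailed proofs are in the appendices.

## 2 Review of the Halo-Independent Global Likelihood

### 2.1 Rates and response functions

We take the DM speeds to lie in a fixed interval $[v_1,v_2]$, with $v_1>0$ and above all endothermic thresholds. A halo function is then

$$\tilde\eta(v_{\min})=\lambda([v_{\min},\infty)),$$

where $\lambda$ is a finite non-negative measure on $[v_1,v_2]$. The steps of $\tilde\eta$ are the atoms of $\lambda$.

Let $u=v^2$ and let $\delta$ be the DM mass splitting. A nuclide $T$ of mass $m_T$ and reduced mass $\mu_T$ can receive recoil energies between

$$E_T^\pm(u)=\frac{\mu_T^2}{m_T}\left[u-\frac{\delta}{\mu_T}\pm\sqrt{u\Big(u-\frac{2\delta}{\mu_T}\Big)}\right].\tag{2.1}$$

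These are the two solutions $E$ of $u=v_T^2(E)\equiv(m_TE/\mu_T+\delta)^2/(2m_TE)$. For $\delta=0$ we have $E_T^-=0$, and this branch is omitted whenever we list or sum over branches.

For cross sections proportional to $1/v^2$, the recoil spectrum in experiment $\alpha$ is

$$S_\alpha(E)=\sum_T w_{\alpha T}(E)\,\tilde\eta(v_T(E)),$$

where $w_{\alpha T}$ contains the abundance, coupling and form factor. The signal and background spectra in the detected energy $x$ are $\epsilon_\alpha s_\alpha$ and $\epsilon_\alpha b_\alpha$, with

$$s_\alpha(x)=\int G_\alpha(x,E)S_\alpha(E)\,dE=\int H_\alpha(x,v)\,d\lambda(v),\qquad H_\alpha(x,v)=\sum_T\int_{E_T^-}^{E_T^+}w_{\alpha T}(E)\,G_\alpha(x,E)\,dE .\tag{2.2}$$

Here $G_\alpha$ is the resolution function. We call $\alpha=1$ the *reference experiment* and absorb its exposure into $\lambda$. Thus $\epsilon_\alpha(x)$ is the efficiency times the exposure relative to that of the reference experiment.

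We assume the following.

**(i)** Each $w_{\alpha T}$ is non-negative for $E\ge0$, is not identically zero, and is an entire function with $|w_{\alpha T}(E)|\le Ce^{C|E|}$. The Helm and harmonic-oscillator form factors have these properties.

**(ii)** Each $G_\alpha(x,E)$ is a Gaussian in $x$ with mean $E$. Its variance $\sigma_\alpha^2(E)$ is a non-zero polynomial with non-negative coefficients. Each experiment uses a compact window in $x>0$.

**(iii)** The reference experiment has an extended likelihood with $N$ events, and
$$\sigma_1^2(E)=a(E+E_0),\qquad a,E_0>0 .$$
This is the variance of electronic noise plus counting statistics. The CDMS-II resolution [15] used in [4] has this form.

**(iv)** The background $b_1$ is zero or lies between two positive constants. The efficiency $\epsilon_1$ is bounded. Near the threshold $x_{\rm th}$ it lies between two positive multiples of $(x-x_{\rm th})^\beta$, for some $\beta\ge0$. A sharp threshold has $\beta=0$.

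**(v)** For some nuclide $T_*$ of the reference experiment, the number $u_*=v_{T_*}^2(-E_0)$ differs from $0$ and from every $2\delta/\mu_T$. Moreover, $\sigma_\alpha^2(E_T^\pm(u_*))=0$ for only one triple $(\alpha,T,\pm)$.

Condition (v) excludes only exact coincidences among detector and particle parameters, and it does not involve the data. For elastic scattering and variances $a_\alpha(E+E_{0\alpha})$, it says that the value of $E_{0\alpha}m_T/\mu_T^2$ for $(1,T_*)$ is not shared by another pair $(\alpha,T)$.

The symbols $C$ and $c$ denote positive constants whose values may change from line to line. They depend on the particle model, on $[v_1,v_2]$, on the targets, resolutions and windows, on $\epsilon_1$ and on $\sup b_1/\inf b_1$. They do not depend on any data. Nor do they depend on the exposures, efficiencies, backgrounds or binning of the other experiments. For example, each $H_\alpha$ is continuous and positive on a compact set, so

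$$c\le H_\alpha(x,v)\le C .\tag{2.3}$$

### 2.2 The best fit and the function $q(v)$

Up to a constant, $L=-\ln\mathcal L_G$ is a sum of terms of three kinds:

$$\int\epsilon_\alpha s_\alpha\,dx-\sum_i\ln[s_\alpha(x_i)+b_\alpha(x_i)],\qquad \nu_j-n_j\ln(\nu_j+b_j),\qquad\frac{(\nu_j+b_j-n_j)^2}{2\tau_j^2}.\tag{2.4}$$

They correspond to an extended likelihood, a Poisson bin and a Gaussian bin. In bin $j$, which we take to have non-zero acceptance, $\nu_j=\int_j\epsilon_\alpha s_\alpha dx$ is the predicted signal, $b_j$ the background, $n_j$ the observed count and $\tau_j$ its error.

A *best fit* minimizes $L$, either freely or under the constraint

$$\lambda((v^*,v_2])\le\tilde\eta^*\le\lambda([v^*,v_2]),\qquad v_1<v^*\le v_2 .\tag{2.5}$$

This constraint says that the graph of $\tilde\eta$, including its vertical segments, passes through $(v^*,\tilde\eta^*)$. It defines the profile likelihood of [4]. Best fits exist because the constraint is weakly closed, $L$ is weakly lower semicontinuous, and $L\to\infty$ with the total mass of $\lambda$.

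At a best fit, the derivative of $L$ with respect to adding a step at $v$ is

$$q(v)=\sum_\alpha\int H_\alpha(x,v)\,dr_\alpha(x).\tag{2.6}$$

This is half the Karush-Kuhn-Tucker function of [4]. The signed measures $r_\alpha$ are

$$dr_\alpha=\epsilon_\alpha\,dx-\sum_i\frac{\delta_{x_i}}{s_\alpha(x_i)+b_\alpha(x_i)}\qquad\text{or}\qquad dr_\alpha=c_j\,\epsilon_\alpha\,dx\ \text{ in bin } j,\tag{2.7}$$

for unbinned and binned data respectively, where $\delta_{x_i}$ is a unit point mass. For a Poisson bin $c_j=1-n_j/(\nu_j+b_j)$, read as $1$ if $n_j=0$. For a Gaussian bin $c_j=(\nu_j+b_j-n_j)/\tau_j^2$.

We need only two consequences of optimality, and both hold with or without (2.5). First, $q(v_1)\ge0$, since mass can always be added at $v_1$. Second,

$$\operatorname{supp}\lambda\subset\{v:q'(v)=0\}\cup\{v_1,v_2,v^*\}.\tag{2.8}$$

Indeed, mass near any other point could be moved to a nearby point on the same side of $v^*$ where $q$ is smaller, and this would lower $L$.

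Let $\Lambda$ be $2$ plus the total mass of the positive parts of the $r_\alpha$. By (2.3) and $q(v_1)\ge0$, the negative parts have mass at most $C\Lambda$. Hence the total variation norms obey

$$\sum_\alpha\|r_\alpha\|\le C\Lambda .\tag{2.9}$$

Without Gaussian bins, $\Lambda\le2+\sum_\alpha\int\epsilon_\alpha dx$, whatever the data.

Gaussian bins add at most $\sum_j|c_j|\int_j\epsilon_\alpha dx$ to $\Lambda$. For an unconstrained fit, stationarity under rescaling of $\lambda$ gives $\sum_j\nu_jc_j\le N_{\rm tot}$. The sum runs over the Gaussian bins, and $N_{\rm tot}$ counts the events in the other likelihoods. Inserting $\nu_j=\tau_j^2c_j+n_j-b_j$ gives

$$\sum_j\tau_j^2c_j^2\le2N_{\rm tot}+\sum_j(n_j-b_j)^2/\tau_j^2 .$$

So in this case $\ln\Lambda$ grows at most logarithmically with the counts.

## 3 Maximum Number of Steps for a Global Likelihood

**Result 1.** *Assume (i)–(v) and let $\gamma=1/(2\beta+2)$. For every data set, every best fit, constrained or not, is piecewise constant. Its number of steps satisfies*

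$$K\le C\,(N^{\gamma}+\ln\Lambda).\tag{3.1}$$

*If the $N$ energies of the reference experiment are distinct and $N\ge C\ln\Lambda$, the best fit is unique.*

The constants do not depend on $(v^*,\tilde\eta^*)$. The bound therefore holds at every point of a confidence band or plausibility region. For extended and Poisson likelihoods it does not depend on how many events the other experiments observe, or on whether the data sets are compatible. Any experiment that satisfies (iii)–(v) can serve as the reference, including one that observes no events.

The derivation begins with the factorization

$$G_1(x,E)=A(x)B(E)\,e^{-\theta(E)y},\qquad y=(x+E_0)^2,\qquad\theta(E)=\frac1{2a(E+E_0)},\tag{3.2}$$

where

$$A(x)=e^{(x+E_0)/a},\qquad B(E)=\frac{e^{-(E+E_0)/2a}}{\sqrt{2\pi a(E+E_0)}} .$$

Let $t$ be the affine function of $y$ that maps the window to $[0,1]$, with $t=0$ at threshold. In this variable $A\,dr_1$ becomes

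$$dR=\omega(t)\,dt-\sum_{i=1}^N\frac{\delta_{t_i}}{g(t_i)},\qquad\omega\,dt=A\epsilon_1dx,\qquad g=\frac{s_1+b_1}{A}.\tag{3.3}$$

By (iv) and (2.3),

$$\omega\le Ct^\beta\ \text{on }[0,1],\qquad\omega\ge ct^\beta\ \text{near }0,\qquad\max g\le C\min g .\tag{3.4}$$

Thus $\int P\,dR$ is the error made in integrating $P\omega$ with a quadrature rule that has $N$ nodes and comparable weights. We write $\|P\|$ for the maximum of $|P|$ on $[0,1]$. Appendix A proves two statements about this error.

**Lemma 1.** *There is a constant $C_1$ with the following property for every $n\ge1$. If $q'$ has at least $C_1(n+\ln\Lambda)$ distinct zeros in $[v_1,v_2]$, then*

$$\Big|\int P\,dR\Big|\le e^{-n}\|P\|\tag{3.5}$$

*for every polynomial $P$ of degree at most $n$.*

**Lemma 2.** *Let $k=\lfloor\beta\rfloor+3$. There is a constant $C_2$ such that, for every $n\ge C_2(N+1)^\gamma$, some polynomial $P$ of degree at most $kn$ with $\|P\|\le1$ satisfies*

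$$\Big|\int P\,dR\Big|\ge c\,n^{-2\beta-4}.\tag{3.6}$$

Take $n=\lceil C_2(N+1)^\gamma\rceil$, with $C_2$ so large that $e^{-kn}<cn^{-2\beta-4}$. Then (3.6) contradicts (3.5) at degree $kn$. Hence $q'$ has fewer than $C_1(kn+\ln\Lambda)$ zeros, and (2.8) gives (3.1). Uniqueness is proven in Appendix B.

## 4 Data Sets That Attain the Maximum

In view of [10], one might expect a bound that depends only on the number of resolution elements in the window. No such bound exists, and the exponent in (3.1) is optimal.

**Result 2.** *Consider the reference experiment alone, with any set of nuclides, elastic scattering and no background. Assume (i)–(iii), and let $\epsilon_1$ lie between two positive multiples of $(x-x_{\rm th})^\beta$ on the whole window. For every sufficiently large $N$ there are $N$ distinct event energies for which every unconstrained best fit has*

$$K\ge c\,N^\gamma .\tag{4.1}$$

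The energies are the nodes of an equal-weight quadrature rule adapted to a smooth halo function. They reproduce its spectrum so accurately that no function with few steps can fit them equally well. The proof is in Appendix C.

When (v) also holds, Results 1 and 2 show that the largest possible number of steps has exact order $N^{1/(2\beta+2)}$. This is $N^{1/2}$ for a sharp threshold and $N^{1/4}$ for an efficiency that rises linearly from zero.

## 5 Randomly Drawn Data

The data sets of Sec. 4 are far more regular than a random sample. Lemma 1 shows that statistical fluctuations reduce the number of steps further.

**Result 3.** *Assume (i)–(v). Let $b_1$ be a multiple of a fixed positive function that is analytic on the closed window. Let the $N\ge2$ energies of the reference experiment be drawn independently from any density that is at least $c_0(x-x_{\rm th})^\beta$ on the window, with $c_0>0$. Then, with probability at least $1-C(\ln N)^{1+\beta}/\sqrt N$, all best fits, constrained or not, satisfy*

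$$K\le C(\ln N+\ln\Lambda).\tag{5.1}$$

*Here $C$ also depends on $c_0$ and on the shape of $b_1$.*

This is an analogue for global likelihoods of the results of [10, 11], and it is weaker than that of [11] by a factor $\ln\ln N$. On the other hand, the data of the other experiments are arbitrary, and the true spectrum need not arise from any halo function. This matters when the compatibility of the data is what is being tested. The proof is in Appendix D.

## 6 Conclusions

We have shown that the best fit halo function of a global likelihood has at most of order $N^{1/(2\beta+2)}$ steps, where $N$ is the number of events in a single unbinned experiment, and that this order is attained. This replaces the bound of [4, 5], which is linear in the total number of events and bins. The result covers several experiments and isotopes, elastic and inelastic scattering, and the constrained fits used for confidence bands and plausibility regions. It also proves uniqueness for all data sets with enough distinct energies, with no appeal to generic data.

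Our assumptions are narrower than those of [4]. We do not cover perfect resolution, a reference experiment whose variance is not of the form (iii), efficiencies that depend on the true recoil energy, or other velocity dependences of the cross section. We have not computed the constants. The results therefore describe the growth with $N$ and do not improve on the linear bound for a handful of events, such as the three of CDMS-II-Si. We make no claim about uniqueness for small $N$ or about the statistical coverage of the bands.

## Appendix A: The zeros of $q'(v)$

### A.1 Many zeros make $q'$ small

The use of complex zeros follows [10]. Here the function is a sum over experiments, nuclides and branches, and we must work on a Riemann surface. Differentiating (2.6) gives

$$F\equiv\frac{dq}{du}=\sum_{\alpha,T,\pm}\pm\frac{dE_T^\pm}{du}\,w_{\alpha T}(E_T^\pm)\int G_\alpha(x,E_T^\pm)\,dr_\alpha(x).\tag{A.1}$$

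The functions $E_T^\pm(u)$ and $\sigma_\alpha(E_T^\pm(u))$ are algebraic in $u$ and analytic on $[v_1^2,v_2^2]$. Their joint analytic continuation defines a compact connected Riemann surface $X$, on which they are all meromorphic.

Let $\Pi\subset X$ be the finite, non-empty set of poles of the functions $E_T^\pm$, $dE_T^\pm/du$ and $1/\sigma_\alpha(E_T^\pm)$. Fix a smooth conformal metric on $X$, with distance $d$. None of these objects depends on the data. By (i), (ii) and (2.9), $F$ is holomorphic on $X\setminus\Pi$ and

$$\ln|F(p)|\le\ln\Lambda+C\,d(p,\Pi)^{-\zeta}\tag{A.2}$$

for a fixed $\zeta>0$.

Let $Y\subset X\setminus\Pi$ be a fixed compact set containing the physical interval. We claim that if $F$ has distinct zeros $p_1,\dots,p_Z$ in $Y$, then

$$\max_Y|F|\le\Lambda\,(C/Z)^{cZ}.\tag{A.3}$$

We may assume $F\not\equiv0$. Let $\Gamma$ be the Green function of the Laplacian on $X$. It satisfies $\Delta_p\Gamma(p,p')=-2\pi\delta_{p'}+2\pi/{\rm Area}(X)$, and $\Gamma(p,p')+\ln d(p,p')$ is bounded. The function

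$$U(p)=\ln|F(p)|+\sum_{l=1}^Z\Big[\Gamma(p,p_l)-\frac1{|\Pi|}\sum_{p'\in\Pi}\Gamma(p,p')\Big]$$

is subharmonic on $X\setminus\Pi$. Indeed, the constant terms in the Laplacians cancel, and the zeros of $F$ compensate the point masses at the $p_l$.

Fix $\rho_0<\frac12d(Y,\Pi)$ and let $\rho=\rho_0Z^{-1/\zeta}$. Where $d(p,\Pi)=\rho$, each bracket is at most $C+(\ln\rho)/|\Pi|$. By (A.2), at these points

$$U\le\ln\Lambda+CZ-\frac{Z\ln Z}{\zeta|\Pi|}.$$

The maximum principle extends this bound to $Y$. On $Y$ each bracket is at least $-C$, and (A.3) follows.

### A.2 Isolating the reference experiment: proof of Lemma 1

The terms of (A.1) could cancel one another, so the smallness of their sum does not by itself bound any one of them. We separate one term by analytic continuation.

By (v), all branches $E_T^\pm$ are analytic near $u_*$. Exactly one of the variances in (A.1) vanishes there. It is $a(E_*(u)+E_0)$, where $E_*$ is the branch for $T_*$ with $E_*(u_*)=-E_0$. This zero is simple, because $v_{T_*}^2(E_*(u))=u$ implies $E_*'(u_*)\ne0$.

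Consider the loop around $u_*$ on which $|E_*(u)+E_0|=\rho_1$. Fix $\rho_1$ so small that the loop meets or encloses no other branch point or singularity, and that $w_{1T_*}(E_*)$ does not vanish on it. Continue (A.1) from the physical interval to the loop and then twice around it. Include the resulting path on $X$ in the set $Y$.

One turn changes the sign of $\sigma_1(E_*)$ and leaves all the other algebraic functions unchanged. It therefore changes the sign of the term of (A.1) that contains $G_1(x,E_*)$, through the factor $B$ in (3.2), and changes no other term. This term is thus half the difference of two values of $F$ on $Y$.

Its prefactor $E_*'\,w_{1T_*}B$ is bounded away from zero on the loop. If $q'$ has $Z$ zeros in $[v_1,v_2]$, then (A.3) gives

$$\Big|\int e^{-\theta y}\,dR\Big|\le C\Lambda(C/Z)^{cZ}\qquad\text{for all }|\theta|=\frac1{2a\rho_1}.$$

The integral is entire in $\theta$, so Cauchy's estimate gives

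$$\Big|\int y^j\,dR\Big|\le j!\,C^{j+1}\Lambda(C/Z)^{cZ}.$$

For a polynomial $P$ of degree at most $n$, the moduli of the coefficients in $y$ sum to at most $C^n\|P\|$. Hence

$$\Big|\int P\,dR\Big|\le\Lambda\,(Cn)^n\,(C/Z)^{cZ}\,\|P\|.$$

Put $n'=n+\ln\Lambda$, so that $\Lambda(Cn)^n\le(Cn')^{n'}$. If $Z\ge C_1n'$ and $C_1$ is large enough, then $(C/Z)^{cZ}\le(C/C_1n')^{n'}$. The product of the two factors is then at most $e^{-n'}$, which proves (3.5).

### A.3 The quadrature cannot be too accurate: proof of Lemma 2

This is a quantitative form of Bernstein's argument [12], with powers of the Fejér kernel as test functions, as in [14].

If $|\int dR|\ge\frac12\int\omega\,dt$, take $P=1$. This covers the case $N=0$. Otherwise $\sum_i1/g(t_i)\ge c$, and (3.4) gives

$$1/g(t_i)\ge c/N\quad\text{for every }i.\tag{A.4}$$

With $t=\sin^2\phi$, define

$$J_n(t)=\Big(\frac{\sin n\phi}{n\sin\phi}\Big)^{2k}.$$

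This is a polynomial in $t$ of degree $k(n-1)$. It satisfies $0\le J_n\le\min\{1,(n^2t)^{-k}\}$, and $J_n\ge(2/\pi)^{2k}$ for $t\le n^{-2}$. Since $k>\beta+2$, (3.4) gives for large $n$

$$c\,n^{-2\beta-2}\le\int J_n\omega\,dt\le Cn^{-2\beta-2},\qquad\int tJ_n\omega\,dt\le\frac{\kappa}{2n^2}\int J_n\omega\,dt,\tag{A.5}$$

with a constant $\kappa\ge1$. We take $C_2$ large enough that $n^2\ge\kappa$.

Suppose first that all $t_i\ge\kappa/n^2$. Take $P=(\kappa/n^2-t)J_n$, which has $\|P\|\le1$ and $P(t_i)\le0$. By (A.5),

$$\int P\,dR\ge\int P\omega\,dt\ge cn^{-2\beta-4}.$$

Suppose instead that some $t_i<\kappa/n^2$. Take $P=J_m$ with $m=\lfloor n/\sqrt\kappa\rfloor$, so that $t_i\le m^{-2}$. By (A.4) and (A.5),

$$-\int P\,dR\ge\frac cN-Cn^{-2\beta-2}.$$

Since $n^{2\beta+2}\ge C_2^{2\beta+2}N$, the right side is at least $n^{-2\beta-2}$ when $C_2$ is large. This proves (3.6).

## Appendix B: Uniqueness of the best fit

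We use two facts about sign changes.

**(a)** Suppose that a function on a fixed compact interval lies, between $M$ break points, in a fixed finite-dimensional space of entire functions. Then it has at most $C(M+1)$ sign changes. Indeed, Hurwitz's theorem and the compactness of the unit sphere give a uniform bound on the number of zeros of any non-zero element of the space in the interval.

**(b)** If $f$ has compact support, has at most $m$ sign changes and does not vanish almost everywhere, then $\int e^{-\theta y}f(\theta)\,d\theta$ has at most $m$ real zeros in $y$. This is the variation-diminishing property of the exponential kernel [16]. Total positivity was used to prove uniqueness for one-sample mixtures in [17].

Let $\lambda$ and $\lambda'$ be two best fits for the same data and the same constraint, if any. The admissible set is convex. The terms (2.4) are strictly convex in the rates at the events, in the Gaussian $\nu_j$, and in the Poisson $\nu_j$ with $n_j>0$. These quantities therefore agree for the two fits, and so do $r_\alpha$, $\Lambda$ and $q$.

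By (2.8) and Sec. 3, $\Delta\lambda=\lambda-\lambda'$ is supported on a set of $M\le C(N^\gamma+\ln\Lambda)$ points. Let $\Delta S$ be the difference of the two recoil spectra in the reference experiment. It has at most $CM$ break points, and between them it is a linear combination of the $w_{1T}$. By (a), it has at most $C(M+1)$ sign changes.

Suppose that $\Delta\lambda\ne0$, and let $\bar v$ be its largest atom. Each $E_T^+$ is strictly increasing, so just below $\max_TE_T^+(\bar v^2)$ only this atom contributes to $\Delta S$. There $\Delta S$ equals $\Delta\lambda(\{\bar v\})$ times a non-empty sum of functions $w_{1T}$. Hence $\Delta S$ does not vanish almost everywhere.

Because the two fits agree at the events, (3.2) gives

$$\int e^{-\theta(E)y_i}B(E)\,\Delta S(E)\,dE=0,\qquad i=1,\dots,N.$$

The $y_i$ are distinct and $\theta(E)$ is monotonic. By (b), $N\le C(N^\gamma+\ln\Lambda)$. Since $\gamma\le1/2$ and $\Lambda\ge2$, this is impossible when $N$ exceeds a sufficiently large constant times $\ln\Lambda$. Therefore $\lambda=\lambda'$.

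## Appendix C: Construction of data sets with many steps

We use three classical inequalities [18, 19] for a real polynomial $P$ of degree $n$.

- Markov's inequality on $[0,1]$ states that $\|P'\|\le2n^2\|P\|$. It implies that $|P|\ge\frac12\|P\|$ on an interval of length $1/(4n^2)$.
- Its integral version states that $\int_0^1|P'|\le Cn^2\int_0^1|P|$.
- If $P$ is monic, the set of real points where $|P|\le\rho^n$ has length at most $4\rho$ (Pólya).

### C.1 Equal-weight quadrature

The following lemma is, up to a constant factor, a case of Kane's bound [13, Proposition 20]. We give a short proof by a Brouwer argument of the kind used in [20]. We write ${\rm Var}(f)=\int_0^1|f'|$.

**Lemma 3.** *Let $\Omega$ be a probability measure with positive density on $(0,1)$. Let $V$ be a finite-dimensional space of $C^1$ functions on $[0,1]$ that contains the constants. Suppose that ${\rm Var}(f)\le\kappa\int f\,d\Omega$ for all non-negative $f\in V$. Then for each $N>2\kappa$ there are distinct points $t_1,\dots,t_N\in(0,1)$ with*

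$$\frac1N\sum_if(t_i)=\int f\,d\Omega\qquad\text{for all }f\in V.$$

*Proof.* Let $V_0\subset V$ be the functions with zero mean, with any inner product. For $f\in V_0$, the hypothesis applied to $\max f-f$ gives ${\rm Var}(f)\le\kappa\max f$.

Let $\Omega_f$ be the probability measure proportional to $e^f\Omega$, and let $t_i(f)$ be its $(i-\frac12)/N$ quantile. These points are distinct and depend continuously on $f$. Define $\Phi:V_0\to V_0$ by

$$\langle\Phi(f),h\rangle=\frac1N\sum_ih(t_i(f)).$$

Splitting $[0,1]$ into $N$ intervals of equal $\Omega_f$-mass shows that $\langle\Phi(f),f\rangle\ge\int f\,d\Omega_f-{\rm Var}(f)/N$.

Relative entropy is non-negative, so $\int f\,d\Omega_f\ge\ln\int e^fd\Omega$. On a sufficiently large sphere in $V_0$ this is at least $\frac12\max f$. The reason is that $\rho^{-1}\ln\int e^{\rho f}d\Omega$ increases to $\max f>0$ as $\rho\to\infty$, uniformly on the unit sphere by Dini's theorem.

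Thus $\langle\Phi(f),f\rangle>0$ on the large sphere. By Brouwer's theorem $\Phi$ has a zero, which provides the points. ∎

### C.2 The best fit reproduces a smooth spectrum

For a measure $\lambda$, write

$$\ell_\lambda(y)=\frac{s_1(x)}{A(x)}=\int e^{-\theta(E)y}B(E)S_1(E)\,dE .$$

Let $\mathcal M$ be the set of $\lambda$ with $\int\ell_\lambda\omega\,dt=1$. By (2.3), the total mass of any $\lambda\in\mathcal M$ lies between $c$ and $C$. Hence $c\le\ell_\lambda\le C$ on the window, and $|\ell_\lambda(y)|\le Ce^{C|y|}$ for complex $y$. Such a function, or a product of two of them, differs on the window from its Taylor polynomial of degree $n$ about $y=0$ by at most

$$\varepsilon_n=(C/n)^n .$$

Without background, a best fit predicts exactly $N$ events. It is therefore $N\hat\lambda$, where $\hat\lambda$ maximizes $\sum_i\ln\ell_\lambda(y_i)$ over $\mathcal M$.

Let $\lambda_0\in\mathcal M$ have $\tilde\eta_0\propto v_2^2-v^2$ on $[v_1,v_2]$. Put $\ell_0=\ell_{\lambda_0}$ and $d\Omega=\ell_0\omega\,dt$. The density of $\Omega$ is at least $ct^\beta$.

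Let $Q$ be the Taylor polynomial of degree $n$ of $\ell_0^2$. For large $n$, we have $c\le Q\le C$ and $|Q'|\le C$ on the window. The space $V=\{P/Q:\deg P\le n\}$ contains the constants.

If $P\ge0$, Markov's inequality gives $\|P\|\le8n^2\int P$. So the interval $[0,1/(16n^2)]$ carries at most half of $\int P$. Consequently

$${\rm Var}(P/Q)\le Cn^2\int P\,dt\le Cn^{2\beta+2}\int Pt^\beta dt\le Cn^{2\beta+2}\int\frac PQ\,d\Omega .$$

Lemma 3 thus applies with $n=\lfloor cN^\gamma\rfloor$. We take its points as the event energies.

Let $D=\ell_{\hat\lambda}-\ell_0$ and $h=D/\ell_0$. Then $\int h\,d\Omega=0$. Both $h=D\ell_0/\ell_0^2$ and $h^2=D^2/\ell_0^2$ lie within $C\varepsilon_n$ of elements of $V$. Since $-1<h\le C$, we have $\ln(1+h)\le h-ch^2$. The optimality of $\hat\lambda$ then gives

$$0\le\frac1N\sum_i\ln(1+h(t_i))\le-c\int h^2d\Omega+C\varepsilon_n .$$

Therefore $\int D^2d\Omega\le C\varepsilon_n$.

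The Taylor polynomial $D_n$ of $D$ obeys the same bound. By Markov's inequality, $\|D_n\|\le Cn^{\beta+1}\varepsilon_n^{1/2}$, so its coefficients in $y$ are at most $(C/n)^{n/2}$. Let $\Delta S$ be the difference of the recoil spectra of $\hat\lambda$ and $\lambda_0$. The $j$th coefficient of $D_n$ is $(-1)^j\int\theta^jB\,\Delta S\,dE/j!$, and so

$$\Big|\int\theta(E)^jB(E)\,\Delta S(E)\,dE\Big|\le j!\,(C/n)^{n/2},\qquad j\le n .\tag{C.1}$$

### C.3 Few steps cannot reproduce it

The last step is an approximation lower bound, in the spirit of those for finite Gaussian mixtures [21].

Suppose that $\hat\lambda$ has $K$ atoms. Between at most $C(K+1)$ break points, $\Delta S$ lies in the span of the functions $w_{1T}$ and $Ew_{1T}$. By fact (a) of Appendix B, it has at most $m=\lceil C(K+1)\rceil$ sign changes, where we take $C\ge1$. Assume that $m\le n/4$.

Let $P(\theta)$ be the monic polynomial with simple zeros at the sign changes, so that $P\Delta S$ has one sign. The moduli of its coefficients sum to at most $C^m$. By (C.1),

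$$\int|P|\,B\,|\Delta S|\,dE\le C^m\,m!\,(C/n)^{n/2}.\tag{C.2}$$

Now fix an interval $I$ of energies slightly below $\max_TE_T^+(v_2^2)$. Choose it so that only the nuclides with the largest $\mu_T^2/m_T$ contribute on $I$, that $v_T(E)>v_1$ for them, and that the sum of their $w_{1T}$ is at least $c$. These nuclides share the same function $v_T(E)$.

On $I$, $\tilde\eta_0(v_T(E))$ is linear in $E$ with a fixed non-zero slope, while the fitted halo function takes at most $K+1$ values. Hence $|\Delta S|\ge c/m$ on at least three quarters of $I$. By Pólya's inequality, $|P|\ge c^m$ on at least three quarters of $I$.

The left side of (C.2) is therefore at least $c^m$. Since $m!\le n^{n/4}$, we obtain $1\le C^nn^{-n/4}$, which is false for large $n$. Thus $m>n/4$, and $K\ge cN^\gamma$. This proves Result 2.

## Appendix D: The number of steps for random data

As in [11], we combine polynomial approximation with an anti-concentration estimate.

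The function $g$ of (3.3) extends analytically to a fixed complex neighborhood of $[0,1]$. There it is bounded by $Cg_0$, where $g_0=\min_{[0,1]}g$. By Bernstein's approximation theorem, there are polynomials $g_n$ of degree at most $n$ with $\|g-g_n\|\le Ce^{-cn}g_0$.

Let $P_m$ be the orthogonal polynomial of degree $m\ge1$ for the weight $\omega$, normalized to $\|P_m\|=1$. By (3.3),

$$\sum_iP_m(t_i)=\int gP_m\,\omega\,dt-\int gP_m\,dR .\tag{D.1}$$

Since $P_m$ is orthogonal to $g_{m-1}$, the first term is at most $Ce^{-cm}g_0$ in modulus.

Choose $n=\lceil C(m+\ln\Lambda)\rceil$ so that $\Lambda e^{-cn}\le e^{-m}$. Suppose that $q'$ has at least $C_1(n+m+\ln\Lambda)$ zeros. We apply Lemma 1 to $g_nP_m$ and (2.9) to $(g-g_n)P_m$. This bounds the second term of (D.1) by $Ce^{-m}g_0$.

For large $m$, Lemma 1 with $P=1$ also gives $\sum_i1/g(t_i)\ge c$, and hence $g_0\le CN$. With $m=\lceil C\ln N\rceil$ we conclude that

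$$\Big|\sum_iP_m(t_i)\Big|\le CNe^{-cm}\le\frac18 .\tag{D.2}$$

So (D.2) holds whenever any best fit violates (5.1). The polynomial $P_m$ does not depend on the data or on the constraint, and it remains to show that (D.2) is unlikely.

The polynomial $P_m$ has a zero in $[0,1]$, and its modulus reaches $1$. By Markov's inequality, each of the sets $\{|P_m|\le\frac14\}$ and $\{|P_m|\ge\frac34\}$ contains an interval of length $1/(8m^2)$. Each set therefore has probability at least $p=cm^{-2\beta-2}$. It follows that $P_m(t_i)$ lies in any given interval of length $\frac14$ with probability at most $1-p$.

The Kolmogorov-Rogozin inequality [22] states that a sum of $N$ independent variables with this property lies in any interval of length $\frac14$ with probability at most $C/\sqrt{Np}$. Hence (D.2) has probability at most $C(\ln N)^{1+\beta}/\sqrt N$. This proves Result 3.
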